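\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=3cm,right=3cm,top=3.5cm,bottom=3.5cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\vr}{\varrho}
\newcommand{\vm}{\mathbf m}
\newcommand{\vu}{\mathbf u}
\newcommand{\vv}{\mathbf v}
\newcommand{\vw}{\mathbf w}
\newcommand{\vn}{\mathbf n}
\newcommand{\vq}{\mathbf q}
\newcommand{\vQ}{\mathbf Q}
\newcommand{\vG}{\mathbf G}
\newcommand{\vY}{\mathbf Y}
\newcommand{\tC}{\mathsf C}
\newcommand{\tW}{\mathsf W}
\newcommand{\tR}{\mathsf R}
\newcommand{\tA}{\mathsf A}
\newcommand{\tI}{\mathsf I}
\newcommand{\TN}{\mathbb T^N}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cU}{\mathcal U}
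\newcommand{\cV}{\mathcal V}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fr}{\mathfrak r}
\newcommand{\ep}{\varepsilon}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dx}{\,\mathrm dx}
\newcommand{\dt}{\,\mathrm dt}
\newcommand{\ds}{\,\mathrm ds}
\newcommand{\dxi}{\,\mathrm d\xi}

\begin{document}

\title{A semiflow of entropy solutions to the isentropic Euler system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Breit, Feireisl and Hofmanov\'a selected a Borel semiflow for the isentropic Euler system among dissipative (measure--valued) solutions. For $N=2,3$ and $1<\gamma\le 1+2/N$, we make the selection among weak solutions and impose the energy inequality locally. Every finite energy datum has a branching time. Before that time the solution is unique, and we prove that uniqueness forces local conservation of energy wherever the solution is bounded. Afterwards the selected solution is continuous and satisfies the local energy inequality. Its dissipation is maximal up to an arbitrarily small error. A variant of the semiflow acts on the density and the momentum alone. For larger $\gamma$, the defect can be confined to an arbitrarily short time interval. An example shows that no selection has a locally integrable energy flux for all data.
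\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{I}

Consider an isentropic gas on the torus $\TN=\R^N/\mathbb Z^N$, $N=2,3$. Its density $\vr$ and its momentum $\vm=\vr\vu$ obey the \emph{Euler system}
\begin{equation}\label{I1}
\partial_t\vr+\Div\vm=0,\qquad
\partial_t\vm+\Div\Big(\frac{\vm\otimes\vm}{\vr}\Big)+\nabla p(\vr)=0,
\end{equation}
where $p(\vr)=a\vr^\gamma$, $a>0$, $\gamma>1$. The energy and the energy flux are
\[
e=\frac12\frac{|\vm|^2}{\vr}+P(\vr),\qquad P=\frac{p}{\gamma-1},\qquad \vQ=\big(e+p(\vr)\big)\vu .
\]
The entropy condition for \eqref{I1} is the \emph{local energy inequality}
\begin{equation}\label{I2}
\partial_te+\Div\vQ\le0 .
\end{equation}
It is much stronger than monotonicity of the total energy, which allows energy to be created in one place as long as it is destroyed in another.

Even \eqref{I2} does not single out a solution, see De Lellis and Sz\'ekelyhidi \cite{DS} and Chiodaroli, De Lellis and Kreml \cite{CDK}. One may still try to choose one solution for each datum so that the semigroup law holds. Breit, Feireisl and Hofmanov\'a \cite[Theorem 2.5]{BFH} did this for all data of finite energy, by the method of Krylov \cite{Kry} and of Cardona and Kapitanski \cite{CK}. Their semiflow is Borel measurable, acts on triples $[\vr,\vm,E]$, where $E$ is the total energy, and has minimal energy profiles. Feireisl, J\"ungel and Luk\'a\v cov\'a-Medvid'ov\'a \cite{FJL} reduced the selection to two steps, and also found solutions with arbitrarily small defects. These results concern \emph{dissipative} solutions. The momentum equation contains defect measures, and only the total energy is controlled.

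Global weak solutions were obtained for dense sets of data, when $\gamma\le1+2/N$, by Chen, Vasseur and Yu \cite{CVY} with the total energy inequality, and by Boutros and Markfelder \cite{BM} with \eqref{I2}. This range of $\gamma$ covers all ideal gases. Giri and Kwon \cite{GiK} constructed continuous entropy solutions for certain data. For the \emph{incompressible} system, Demmel and Wiedemann \cite{DW} recently proved that every $L^2$ datum has a weak solution whose energy never exceeds its initial value, and Armegioiu \cite{Arm} characterized the time up to which such a solution is unique. The local energy inequality is left open in \cite[Section 1.4]{DW}.

We construct a Borel semiflow on the whole phase space of \cite{BFH} which, for $\gamma\le1+2/N$, has the following properties. Here $T\in[0,\infty]$ is the \emph{branching time} of the datum, up to which all dissipative solutions coincide.
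\begin{itemize}
\item {\bf No defects.} Every trajectory is a weak solution of \eqref{I1}.
\item {\bf Local conservation before branching.} For $t<T$, equality holds in \eqref{I2} wherever the density and the velocity are bounded. Vacuum is allowed.
\item {\bf Local dissipation after branching.} For $t>T$, the solution is continuous, its density is smooth and positive (if there is any mass), and \eqref{I2} holds.
\item {\bf Almost maximal dissipation.} The trajectory minimizes $\int_0^\infty \exp(-t)E\dt$ among all dissipative solutions, up to an error $\ep>0$ fixed in advance.
\end{itemize}
From it we derive a semiflow of entropy solutions in the variables $[\vr,\vm]$ alone. For $\gamma>1+2/N$, the first three properties hold outside the time interval $(T,T+\ep]$.

Some restriction is unavoidable in the second property: for certain data the only solution has a flux $\vQ$ that is not locally integrable (Proposition \ref{CP}). We do not retain the exact minimality of the energy proved in \cite{BFH}, and we do not treat $N=1$.

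Several ingredients are borrowed. Room for convex integration is created by restarting at a lower energy, averaging, and mollifying at a time dependent scale, as in \cite{DW,Arm}. The conversion of a pressure defect into kinetic energy appears in \cite{CVY}. The duality argument of Section \ref{L} is a compressible version of the converse to the relative energy inequality in \cite{Arm}, which builds on Brenier \cite{Bre}; we use it to obtain a local conservation law. Our convex integration is an iteration in the style of Nash \cite{Nash} with the energy flux as an extra unknown, as in \cite{Ise,DK,GiK,GeK,Mar,BM}. Krylov's method is not available, because the class of weak solutions is not compact. Instead, we record the datum and the elapsed time in the high Fourier modes of the density, so that the trajectories we construct never meet.

Section \ref{W} contains the definitions and the main results. The branching time is studied in Section \ref{B}, and the local energy balance before that time in Section \ref{L}. Sections \ref{S} and \ref{CI} construct solutions after branching. The semiflows are assembled in Section \ref{F}. Section \ref{C} discusses the limits of the results.

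\section{Set--up and main results}
\label{W}

\subsection{Weak and entropy solutions}

We write $y=[\vr,\vm]$. On the vacuum we put $\vu=0$, and $e=0$ if $\vm=0$, $e=\infty$ otherwise. Let
\[
\cE(y)=\int_{\TN}e(y)\dx,\qquad X=\{y\in L^1(\TN;\R^{1+N})\mid \vr\ge0,\ \cE(y)<\infty\}.
\]
We equip $X$ with the norm $\|\cdot\|_*$ of $W^{-N-1,2}(\TN)$. The functional $\cE$ is strictly convex and its sublevel sets are compact. On these sets $\|\cdot\|_*$ induces the weak topology of $L^\gamma\times L^{2\gamma/(\gamma+1)}$. The phase space of \cite{BFH} is
\[
D=\{d=[y_0,E_0]\in X\times\R\mid \cE(y_0)\le E_0\}.
\]
The total mass is denoted by $M$.

A \emph{weak solution} is a function $y\in C([0,\infty);X)$ of bounded energy that solves \eqref{I1} in distributions. We call $\phi\in C_c^\infty([0,\infty)\times\TN)$ \emph{regular} for $y$ if $\vr$ and $\vu$ are essentially bounded on its support. For such $\phi$ we set
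\[
\mathcal G_\phi(t)=\int_{\TN}e(y(t))\,\phi(t)\dx-\int_0^t\!\int_{\TN}\big(e\,\partial_t\phi+\vQ\cdot\nabla\phi\big)\dx\ds .
\]

\begin{Definition}[Entropy solution]\label{DE}
A weak solution $y$ is an \emph{entropy solution} if $t\mapsto\cE(y(t))$ is non--increasing on $[0,\infty)$, and so is $\mathcal G_\phi$ for every regular $\phi\ge0$.
\end{Definition}

For locally bounded solutions this is the usual condition \eqref{I2}, imposed from every initial time.

\subsection{Dissipative solutions}

\begin{Definition}[Dissipative solution]\label{DD}
A \emph{dissipative solution} with datum $d\in D$ is a quadruple $z=[y,E,\tC,\Pi]$ with the following properties.
\begin{itemize}
\item[a)] We have $y\in C([0,\infty);X)$, the function $E$ is non--increasing and left--continuous, and $[y(0),E(0)]=d$.
\item[b)] $\tC(t)$ and $\Pi(t)$ are weakly measurable families of measures on $\TN$, the first with values in the symmetric matrices and the second scalar. For a.a.\ $t$,
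\begin{equation}\label{W1}
\tC\ge\vr\vu\otimes\vu,\qquad \Pi\ge p(\vr),\qquad
\int_{\TN}\Big(\frac12\tr\tC+\frac{\Pi}{\gamma-1}\Big)\le E(t).
\end{equation}
\item[c)] In distributions on $(0,\infty)\times\TN$,
\begin{equation}\label{W2}
\partial_t\vr+\Div\vm=0,\qquad \partial_t\vm+\Div\tC+\nabla\Pi=0 .
\end{equation}
\end{itemize}
The set of these solutions is denoted by $\cU[d]$.
\end{Definition}

The pairs $[y,E]$ that arise in this way are exactly the dissipative solutions of \cite[Definition 2.1]{BFH}, and we use the same name for them. In one direction, take for $\tC$ and $\Pi$ the total convective flux and the total pressure, and use Jensen's inequality. In the other, add a multiple $c(t)\tI$ of the identity to $\tC$ to get equality in the energy bound. Then take the Young measure $\delta_y$, and regard $\tC-\vr\vu\otimes\vu$ and $\Pi-p(\vr)$ as concentration defects.

The \emph{branching time} of $d=[y_0,E_0]$ is
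\begin{equation}\label{W3}
T(d)=\inf\{t\ge0\mid \cE(y(t))<E_0\ \text{for some}\ z\in\cU[d]\}\in[0,\infty].
\end{equation}

\subsection{Semiflow selection -- main results}

A \emph{semiflow selection} is a Borel map $(t,d)\mapsto S_td$ from $[0,\infty)\times D$ to $D$ such that $S_{t+s}=S_t\circ S_s$ for all $t,s\ge0$, and $t\mapsto S_td$ is a dissipative solution with datum $d$. Since $E$ is left--continuous, such a map is a semiflow selection in the sense of \cite[Definition 2.4]{BFH}.

\begin{Theorem}\label{T1}
Let $N=2,3$, $\gamma>1$ and $\ep>0$. There is a semiflow selection $S$ with the following properties. Let $d=[y_0,E_0]\in D$, $S_td=[y(t),E(t)]$ and $T=T(d)$. Put $T'=T$ if $\gamma\le1+2/N$, and $T'=T+\ep$ otherwise.
\begin{itemize}
\item[(a)] On $[0,T)$, the pair $[y,E]$ is the only dissipative solution with datum $d$. There $y$ solves \eqref{I1}, $\cE(y(t))=E(t)=E_0$, and $\mathcal G_\phi$ is constant for every regular $\phi$.
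\item[(b)] On $(T',\infty)\times\TN$, the density is smooth, and positive unless $M=0$. The momentum is continuous, $y$ solves \eqref{I1}, the function $E(t)=\cE(y(t))$ is smooth, and
\begin{equation}\label{W4}
\partial_te+\Div\vQ=E'(t)\le0\quad\text{in distributions.}
\end{equation}
\item[(c)] If $\gamma\le1+2/N$, then $y$ is a weak solution on $[0,\infty)$, and
\begin{equation}\label{W5}
\int_0^\infty \exp(-t)E(t)\dt\le\int_0^\infty \exp(-t)\widetilde E(t)\dt+\ep
\end{equation}
for every dissipative solution $[\widetilde y,\widetilde E]$ with datum $d$.
\end{itemize}
\end{Theorem}

For $\gamma\le1+2/N$, the variable $E$ is thus the actual energy at all times except possibly $t=T$. The next theorem removes this exception and imposes \eqref{I2} across the branching time as well. The price is a slightly weaker kind of measurability.

\begin{Theorem}\label{T2}
Let $N=2,3$ and $1<\gamma\le1+2/N$. There are maps $\Sigma_t:X\to X$ with $\Sigma_0=\mathrm{id}$ and $\Sigma_{t+s}=\Sigma_t\circ\Sigma_s$ for all $t,s\ge0$ such that:
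\begin{itemize}
\item[(a)] For every $y_0\in X$, the function $y(t)=\Sigma_ty_0$ is an entropy solution. It is right--continuous in the norm of $L^\gamma\times L^{2\gamma/(\gamma+1)}$.
\item[(b)] There is $T^*=T^*(y_0)\in[0,\infty]$ such that every weak solution with datum $y_0$ and non--increasing energy agrees with $y$ on $[0,T^*)$, and the conclusions of Theorem \ref{T1}{\rm(b)} hold on $(T^*,\infty)$.
\item[(c)] For every finite Borel measure on $X$ there is a Borel set $X_0$ of full measure such that $(t,y_0)\mapsto\Sigma_ty_0$ is Borel on $[0,\infty)\times X_0$.
\end{itemize}
\end{Theorem}

\section{The branching time}
\label{B}

\subsection{Basic properties}

A dissipative solution conserves mass and momentum. By \eqref{W2}, $y$ is Lipschitz for $\|\cdot\|_*$, with a constant depending only on $E_0$. Lower semicontinuity gives $\cE(y(t))\le E(t+)$ for every $t\ge0$.

Let $\mathcal K=\bigcup_d\cU[d]$. Convergence in $\mathcal K$ means locally uniform convergence of $y$, convergence of $E(0)$ and of $E$ in $L^1_{\rm loc}$, and vague convergence of $\tC$ and $\Pi$ as space--time measures. The following facts are standard, cf.\ \cite[Sections 3 and 4]{BFH}.
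\begin{itemize}
\item[\bf(P1)] $\cU[d]\neq\emptyset$ for all $d\in D$.
\item[\bf(P2)] The sets $\{z\in\mathcal K\mid E(0)\le n\}$ are compact and metrizable. If $z_j\to z$ and $t_j\to t$, then $y_j(t_j)\to y(t)$ and $\limsup E_j(t_j)\le E(t)$.
\item[\bf(P3)] Convex combinations of dissipative solutions are dissipative solutions. This includes countable combinations of elements of $\cU[d]$.
\item[\bf(P4)] If $z\in\cU[d]$ and $s\ge0$, then $z(s+\cdot)\in\cU[y(s),E(s)]$. Replacing $z$ after time $s$ by an element of $\cU[y(s),E_1]$, where $\cE(y(s))\le E_1\le E(s)$, gives an element of $\cU[d]$.
\end{itemize}
Property (P1) is \cite[Proposition 3.2]{BFH}. The others hold because \eqref{W2} is linear and the constraints \eqref{W1} are convex and weakly closed. For (P2) one also uses the theorems of Arzel\`a--Ascoli and Helly.

We use two results of descriptive set theory, see \cite[Theorem 18.18, Corollary 15.2]{Kec}.
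\begin{itemize}
\item[\bf(AK)] (Arsenin--Kunugui) A Borel subset of a product of two Polish spaces whose sections are $\sigma$--compact has a Borel projection. It contains the graph of a Borel map defined on this projection.
\item[\bf(LS)] (Lusin--Souslin) An injective Borel map between standard Borel spaces has a Borel range and a Borel inverse.
\end{itemize}
By (P2), $D$ and $\mathcal K$ are $\sigma$--compact Polish spaces. In particular, (AK) gives a Borel map $d\mapsto z\in\cU[d]$.

\subsection{Before and after branching}

\begin{Lemma}\label{BL}
The function $T$ is Borel. Let $d=[y_0,E_0]$ and $T=T(d)$.
\begin{itemize}
\item[(i)] At each finite time $t\le T$, all $z\in\cU[d]$ have the same value $y(t)$, and $E(t)=E_0$. Moreover, $T([y(t),E_0])=T-t$.
\item[(ii)] On $[0,T)$ we have $\cE(y(t))=E_0$, and $y$ solves \eqref{I1}.
\item[(iii)] If $T=0$, there is $z^\circ\in\cU[d]$, a Borel function of $d$, with $E^\circ(t)<E_0$ for all $t>0$.
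\end{itemize}
\end{Lemma}

\begin{proof}
The set $\{T<\tau\}$ is a continuous image of the $\sigma$--compact set of all $(z,t)$ with $t<\tau$ and $\cE(y(t))<E(0)$. Hence $T$ is Borel.

For $t<T$ we have $E_0\le\cE(y(t))\le E(t)\le E_0$. Thus all inequalities in \eqref{W1} are equalities, which proves (ii). The midpoint of two solutions also has energy $E_0$ at such a time, so they coincide by strict convexity. Continuity of $y$ and left--continuity of $E$ cover $t=T$. By (P4), $\cU[y(t),E_0]$ consists exactly of the shifts of the elements of $\cU[d]$. This gives (i).

Let $T=0$ and $n\ge1$. Some solution has $\cE(y(s))<E_0$ at a time $s<1/n$. Restarting it at $s$ with the energy $\cE(y(s))$, we see that $\{z\in\cU[d]\mid E(1/n)<E_0\}$ is not empty. This set is open in $\cU[d]$, so (AK) provides a Borel choice $z_n$ from it. Take $z^\circ=\sum_{n\ge1}2^{-n}z_n$.
\end{proof}

\section{Local energy balance before branching}
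\label{L}

\begin{Proposition}\label{LP}
Let $\gamma>1$, $d\in D$ and $z\in\cU[d]$. For every regular $\phi$, the function $\mathcal G_\phi$ is constant on $[0,T(d))$.
\end{Proposition}

\begin{proof}
We may assume $M>0$. Fix $0<\tau<T(d)$ and $0<\delta<1$, and let $O=[0,\tau]\times\TN$. The idea is that the impossibility of losing energy is certified by a smooth test function, which then serves as a regularization of $y$.

\medskip
\noindent{\bf Step 1. Duality.}
Let $\mathcal C$ be the convex set of all $\widetilde z=[\widetilde y,\widetilde\tC,\widetilde\Pi,\widetilde y_\tau]$ of the following kind: $\widetilde y_\tau\in X$; $\widetilde y$ is a function on $O$ with $\widetilde\vr\ge0$ and $e(\widetilde y)\in L^1(O)$; and $\widetilde\tC\ge\widetilde\vr\,\widetilde\vu\otimes\widetilde\vu$, $\widetilde\Pi\ge p(\widetilde\vr)$ are finite measures on $O$. No equation is imposed. For smooth $\varphi=[\varphi_0,\boldsymbol\varphi]:O\to\R^{1+N}$ and smooth $\lambda=\lambda(t)\ge0$, put $\Lambda(t)=1+\int_t^\tau\lambda\ds$ and
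\begin{align*}
\mathcal L(\widetilde z;\varphi,\lambda)={}&\cE(\widetilde y_\tau)-\Lambda(0)E_0+\int_O\lambda\Big(\frac12\tr\widetilde\tC+\frac{\widetilde\Pi}{\gamma-1}\Big)
+\int_{\TN}\big(\varphi(0)\cdot y_0-\varphi(\tau)\cdot\widetilde y_\tau\big)\dx\\
&+\int_O\big(\partial_t\varphi\cdot\widetilde y+\nabla\varphi_0\cdot\widetilde\vm+\nabla\boldsymbol\varphi:\widetilde\tC+\widetilde\Pi\Div\boldsymbol\varphi\big).
\end{align*}
This expression is affine in $(\varphi,\lambda)$. In $\widetilde z$ it is convex, and lower semicontinuous for the weak--$*$ topology of measures.

No $\widetilde z$ satisfies $\mathcal L(\widetilde z;\varphi,\lambda)\le-\delta$ for all $(\varphi,\lambda)$. Indeed, varying $\varphi$ would give \eqref{W2} with the traces $y_0$ and $\widetilde y_\tau$. Varying $\lambda$ would bound the time marginal of the energy by $E_0\dt$. Taking $\varphi=0$, $\lambda=0$ would give $\cE(\widetilde y_\tau)\le E_0-\delta$. After continuation beyond $\tau$, this contradicts $\tau<T(d)$.

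The set $\{\mathcal L(\cdot\,;0,1)\le-\delta\}$ is compact. Therefore finitely many pairs $(\varphi^i,\lambda^i)$ already satisfy $\max_i\mathcal L(\cdot\,;\varphi^i,\lambda^i)>-\delta$ on $\mathcal C$. By the finite dimensional separation theorem, some convex combination $(\varphi,\lambda)$ of them satisfies
\begin{equation}\label{L1}
\mathcal L(\widetilde z;\varphi,\lambda)\ge-\delta\quad\text{for all }\widetilde z\in\mathcal C .
\end{equation}

\medskip
\noindent{\bf Step 2. A comparison state.}
Write $\psi=\varphi/\Lambda=[h-\frac12|\vv|^2,\vv]$. Define $r\ge0$ by $P'(r)=\max\{h,0\}$, and put $\widehat y=[r,r\vv]$ and $\pi=p(r)$. Then $\pi=\sup_{s\ge0}(hs-P(s))$ is of class $C^1$, and
\begin{equation}\label{L2}
\mathrm d\pi=r\,\mathrm dh=\widehat y\cdot\mathrm d\psi,\qquad \psi\cdot\widehat y=e(\widehat y)+\pi .
\end{equation}
The relative energy of our solution $y$ is
\[
\fr=e(y)-\psi\cdot y+\pi=\tfrac12\vr|\vu-\vv|^2+\big(P(\vr)-h\vr+\pi\big)\ge0,\qquad \mathcal R(t)=\int_{\TN}\fr\dx .
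\]
For any state $y$ let
\[
L(y)=\lambda e(y)+\partial_t\varphi\cdot y+\nabla\varphi_0\cdot\vm+\nabla\boldsymbol\varphi:\vr\vu\otimes\vu+p(\vr)\Div\boldsymbol\varphi .
\]
From \eqref{L2} and $\Lambda'=-\lambda$ we get
\begin{equation}\label{L3}
L(\widehat y)=\partial_t(\Lambda\pi)+\Div(\Lambda\pi\vv).
\end{equation}
Since $y$ solves \eqref{I1} on $O$, we also have
\[
L(y)-\lambda e(y)=\partial_t(\varphi\cdot y)+\Div\big((\varphi\cdot y)\vu+p(\vr)\boldsymbol\varphi\big).
\]
Set $f=L(y)-L(\widehat y)$ and $\vQ^\flat=(\psi\cdot y)\vu+(p(\vr)-\pi)\vv$; both are integrable. Subtracting the two identities yields
\begin{equation}\label{L4}
\partial_t(e-\fr)+\Div\vQ^\flat=\frac{f-\lambda\fr}{\Lambda}.
\end{equation}
Here $e-\fr=\psi\cdot y-\pi$ is weakly continuous in time. As $\cE(y(t))=E_0$ on $[0,\tau]$, integration gives
\begin{equation}\label{L5}
\Lambda(t)\mathcal R(t)+\int_0^t\!\int_{\TN}f\dx\ds=\Lambda(0)\mathcal R(0),\qquad 0\le t\le\tau .
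\end{equation}

Now apply \eqref{L1} with $\widetilde y_\tau=\widehat y(\tau)$, with $\widetilde y=y$ on $\{f<0\}$ and $\widetilde y=\widehat y$ elsewhere, and with equality in the constraints on $\widetilde\tC$ and $\widetilde\Pi$. By \eqref{L2} and \eqref{L3}, the result is
\[
\Lambda(0)\mathcal R(0)+\int_Of_-\le\delta ,
\]
where $f_-=\max\{-f,0\}$. Together with \eqref{L5}, this implies
\begin{equation}\label{L6}
\mathcal R\le\frac\delta\Lambda\le\delta,\qquad \int_O|f|\le2\delta,\qquad
\int_0^\tau\frac\lambda\Lambda\mathcal R\dt\le\delta\int_0^\tau\frac{\lambda}{\Lambda^2}\dt\le\delta .
\end{equation}
Thus the right--hand side of \eqref{L4} has norm at most $3\delta$ in $L^1(O)$.

\medskip
\noindent{\bf Step 3. The flux.}
Any positive semidefinite measure may be added to $\widetilde\tC$ in \eqref{L1}. Hence $\nabla\vv+\nabla\vv^\top\ge-(\lambda/\Lambda)\tI$, and by periodicity
\[
(\vv(x)-\vv(x'))\cdot(x-x'+k)\ge-\frac{\lambda}{2\Lambda}|x-x'+k|^2\quad\text{for all }k\in\mathbb Z^N .
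\]
Let $\xi$ be the unit vector in the direction of $\vv(x)-\vv(x')$. Choosing $k$ with $|x-x'+k+\sqrt N\xi|\le\sqrt N/2$, we get $|\vv(x)-\vv(x')|\le c\lambda/\Lambda$. Moreover, $\int\vr|\vv|^2\dx\le4(E_0+1)$. It follows that
\begin{equation}\label{L7}
|\vv|\le c\,(1+\lambda/\Lambda),\qquad c=c(N,M,E_0).
\end{equation}

A direct computation gives $\vQ-\vQ^\flat=\fr\,\vu+(p(\vr)-\pi)(\vu-\vv)$. If $r\le\vr/2$ or $r\ge2\vr$, then $|p(\vr)-\pi|\le c\,(P(\vr)-h\vr+\pi)\le c\,\fr$. In the remaining case,
\[
|p(\vr)-\pi|\le c\,\vr^{\gamma-1}|\vr-r|,\qquad
\vr|\vu-\vv|^2+\vr^{\gamma-2}|\vr-r|^2\le c\,\fr .
\]
In all cases, therefore,
\[
|\vQ-\vQ^\flat|\le c\,\big(|\vu|+|\vv|+\vr^{(\gamma-1)/2}\big)\,\fr .
\]
By \eqref{L6} and \eqref{L7}, the integral of the right--hand side over $O\cap\operatorname{supp}\phi$ is at most $c\delta$, with $c$ independent of $\delta$. Testing \eqref{L4} with $\phi$ gives $|\mathcal G_\phi(\tau)-\mathcal G_\phi(0)|\le c\delta$. Let $\delta\to0$.
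\end{proof}

\section{Smooth subsolutions}
\label{S}

Fix a partition of unity $\chi_k\in C_c^\infty(2^{k-1},2^{k+1})$, $k\in\mathbb Z$, on $(0,\infty)$, and a probability density $\omega\in C_c^\infty(0,1)$. A \emph{gauge} is a function $\sum_k2^{-n_k}\chi_k$ with $n_k\in\mathbb N$. By taking the $n_k$ large, a gauge and its first two derivatives can be made smaller than any function on $(0,\infty)$ that is locally bounded away from zero.

All objects constructed from now on are Borel functions of the data, by the following conventions.
\begin{itemize}
\item Dissipative solutions are chosen from $\sigma$--compact sets by (AK).
\item A number, or a perturbation in Section \ref{CI}, is the first suitable element of a fixed countable set.
\item The requirement on a gauge is one condition for each interval $[2^j,2^{j+1}]$. It involves only the neighbouring $n_k$, and holds once these exceed a threshold. We use the least thresholds.
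\end{itemize}
The conditions in question are Borel, because each quantifier in them is either countable or can be removed by (AK).

\subsection{Averaging over moving frames}

Let $K\ge0$ be a radial Schwartz function with $\int K=1$ whose Fourier transform has compact support in the open unit ball. One may take a multiple of the square of the Fourier transform of a radial bump function. Being analytic, $K$ is positive almost everywhere.

Let $z\in\cU[d]$, $M>0$, and let $\ell(t)>0$ be smooth. For $\xi\in\R^N$ consider the fields
\[
\vr,\qquad \vm+\dot\ell\vr\xi,\qquad
\tC+\dot\ell(\vm\otimes\xi+\xi\otimes\vm)+\dot\ell^2\vr\,\xi\otimes\xi,\qquad \Pi,
\]
all evaluated at $(t,x-\ell(t)\xi)$. They satisfy the first two inequalities in \eqref{W1}, and they solve \eqref{W2} with the force $\ddot\ell\,\xi\,\vr(t,x-\ell\xi)$. We average them against $K(\xi)\dxi$.

The averaged force is $\ddot\ell\,\mathbf b_\ell$, where $\mathbf b_s=\int\xi\,\vr(t,x-s\xi)K(\xi)\dxi$. For either sign of $\ddot\ell$, it can be absorbed in a positive stress. Write $\xi K=-\nabla K_1$, where $K_1\ge0$ is radial and rapidly decreasing, and for $\ell\le1$ set
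\[
\tA^+=\ell\int\vr(t,x-\ell\xi)K_1\dxi\ \tI,\qquad
\tA^-=\int_\ell^1\!\int\xi\otimes\xi\,\vr(t,x-s\xi)K\dxi\ds .
\]
Integration by parts gives $\mathbf b_\ell=-\Div\tA^+$. Since $\mathbf b_1=0$ by the choice of $K$, differentiation in $s$ gives $\mathbf b_\ell=\Div\tA^-$. We add $(\ddot\ell)_+\tA^++(\ddot\ell)_-\tA^-\ge0$ to the averaged matrix field, and denote the resulting fields by $y^\ell,\tC^\ell,\Pi^\ell$.

These fields satisfy \eqref{W2} and, by Jensen's inequality, the first two inequalities in \eqref{W1}. They are trigonometric polynomials in $x$ of degree at most $1/\ell$, with coefficients locally bounded in $t>0$. The function $y^\ell$ is continuous and $\vr^\ell>0$. The total mass of $\Pi$ is unchanged, the integral in \eqref{W1} increases by at most $cM(\dot\ell^2+|\ddot\ell|)$, and
\begin{equation}\label{S1}
\|y^\ell(t)-y(t)\|_*\le c(E_0)\,(1+|\dot\ell|)\,\ell .
\end{equation}
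If $\ell=\sigma t$ with a constant $\sigma>0$, there is no force and the restriction $\ell\le1$ is not needed. With $\eta=\frac12M\sigma^2\int|\xi|^2K\dxi$, we then have
\begin{equation}\label{S2}
z^\ell=[y^\ell,E+\eta,\tC^\ell,\Pi^\ell]\in\cU[y_0,E_0+\eta],\qquad \cE(y^\ell(t))\le\cE(y(t))+\eta .
\end{equation}

\subsection{Regularization and labelling}

For a dissipative solution define
\[
\Pi^*(t)=\lim_{\sigma\to0}\ \operatorname*{ess\,sup}_{s>0,\ |s-t|<\sigma}\Pi(s)(\TN),\qquad
\fd(t)=\frac{\Pi^*(t)}{\gamma-1}-\int_{\TN}P(\vr(t))\dx .
\]
We call $\fd$ the \emph{pressure defect}. The functions $\Pi^*$, $\fd$ and $E-\cE(y)$ are upper semicontinuous. Lower semicontinuity of the kinetic and of the internal energy gives
\begin{equation}\label{S3}
0\le\fd(t)\le E(t)-\cE(y(t))\quad\text{for all }t\ge0 .
\end{equation}

A density $\vr$ on $\TN$ \emph{carries the label} $(b,t)$ if the numbers $c_n=2^n\int\vr\cos(2\pi nx_1)\dx$ satisfy
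\[
c_{3j}>0,\qquad c_{3j+1}=b\,c_{3j},\qquad c_{3j+2}=t\,c_{3j}\qquad\text{for all large }j .
\]
A density carries at most one label, and a constant density carries none.

\begin{Proposition}\label{SP1}
Let $z\in\cU[d]$, $M>0$, $b\in[0,1]$, and let $\delta$ be a gauge with $\delta(t)<t/2$. There are smooth fields $\widetilde y,\widetilde\tC,\widetilde\Pi$ on $(0,\infty)\times\TN$ that solve \eqref{W2} and satisfy
\[
\widetilde\vr>0,\qquad \widetilde\tC>\widetilde\vr\,\widetilde\vu\otimes\widetilde\vu,\qquad \widetilde\Pi>p(\widetilde\vr).
\]
For every $t>0$, the density $\widetilde\vr(t)$ carries the label $(b,t)$, and, with $\delta=\delta(t)$,
\begin{equation}\label{S4}
\begin{gathered}
\|\widetilde y(t)-y(t)\|_*\le\delta,\qquad
\int_{\TN}\widetilde\Pi\dx\le\max_{|s-t|\le\delta}\Pi^*(s)+\delta,\\
\int_{\TN}\Big(\frac12\tr\widetilde\tC+\frac{\widetilde\Pi}{\gamma-1}\Big)\dx\le E(t-\delta)+\delta .
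\end{gathered}
\end{equation}
\end{Proposition}

\begin{proof}
Choose a gauge $\ell$ so that the error in \eqref{S1} and the increase of the energy are at most $\delta/4$. Choose a gauge $\nu$ with $(\frac N2+\frac1{\gamma-1})\nu\le\delta/4$. Note that $\vr^\ell$ is of class $C^1$, by the continuity equation.

Let $\omega_k(t)=2^{n_k}\omega(2^{n_k}t)$, and let a bar denote the operation $F\mapsto\sum_k\chi_k\,(F^\ell*\omega_k)$, with convolution in time. The barred fields are smooth, they are trigonometric polynomials in $x$, and by convexity they satisfy the first two inequalities in \eqref{W1}. As $\sum\chi_k'=0$, they solve \eqref{W2} with the right--hand sides
\[
g=\sum_k\chi_k'\,(\vr^\ell*\omega_k-\vr^\ell),\qquad
\mathbf f=\sum_k\chi_k'\,(\vm^\ell*\omega_k-\vm^\ell).
\]
These are smooth and have zero mean in $x$. As the $n_k$ tend to infinity, $g$, $\partial_tg$, $\mathbf f$ and $\overline y-y^\ell$ tend to zero locally uniformly, together with all their spatial derivatives.

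For a further gauge $\mu$, put
\[
\Theta(t,x)=\mu(t)\sum_{n\ge3}2^{-n}b_n(t)\cos(2\pi nx_1),\qquad b_{3j}=1,\quad b_{3j+1}=b,\quad b_{3j+2}=t .
\]
Let $\psi=\Delta^{-1}(g+\partial_t\Theta)$ and $\vv=\Delta^{-1}\mathbf f$, and define
\begin{gather*}
\widetilde\vr=\overline\vr+\Theta,\qquad \widetilde\vm=\overline\vm-\nabla\psi,\qquad \widetilde\Pi=\overline\Pi+\nu,\\
\widetilde\tC=\overline\tC-\nabla\vv-\nabla\vv^\top+(\Div\vv+\partial_t\psi+\nu)\tI .
\end{gather*}
These fields solve \eqref{W2}. The label is correct because $\overline\vr(t)$ is a trigonometric polynomial. On compact time intervals, $\vr^\ell$ and $\nu$ are bounded away from zero. Hence the strict inequalities and \eqref{S4} hold if the $n_k$ are large enough and $\mu$ is small enough.
\end{proof}

\subsection{Solutions with a small pressure defect}

The next lemma is needed only for $\gamma>1+2/N$. Restarting to reduce the defect is the idea of \cite{FJL}. An extra step is required here, because $\fd$ also sees the jumps of the energy.

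\begin{Lemma}\label{SL}
Let $\cE(y_0)<E_0$, $M>0$ and $\beta>0$. There is $z\in\cU[y_0,E_0]$ with $\fd(t)\le2\beta$ for all $t\ge0$.
\end{Lemma}

\begin{proof}
Put $\theta=\min\{1,\beta/(\gamma E_0)\}$ and $\eta=\min\{\beta/4,E_0-\cE(y_0)\}$. Take $z\in\cU[y_0,\cE(y_0)]$. If $E-\cE(y)<\beta$ at all times, we are done by \eqref{S3} and (P4). Otherwise, by upper semicontinuity, there is a first time $t_1>0$ at which $E-\cE(y)\ge\beta$.

With $z^\ell$ as in \eqref{S2}, let $\widehat z=(1-\theta)z+\theta z^\ell$. Its total energy is $E+\theta\eta$. Since $\widehat\Pi^*=\Pi^*$ and $\widehat\vr\ge(1-\theta)\vr$,
\[
\widehat\fd\le\fd+\gamma\theta E_0\le2\beta\quad\text{on }[0,t_1).
\]
The function $\cE(y^\ell(t))$ is continuous for $t>0$, and $\cE(y^\ell(t_1))\le E(t_1)-3\beta/4$. Thus $\cE(y^\ell(t'))\le E(t')-\beta/4$ for some rational $t'\in(0,t_1)$. By convexity,
\[
\cE(\widehat y(t'))\le E(t')-\theta\beta/4\le\cE(y_0)-\theta\beta/4 .
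\]
Keep $\widehat z$ on $[0,t']$ and repeat the construction from $\widehat y(t')$, with the same $\theta$ and $\eta$. The next piece starts with total energy at most $\cE(\widehat y(t'))+\theta\eta\le\widehat E(t')$, so (P4) applies. The bound on the pressure defect holds at the junction, since it holds there for both pieces. Each repetition lowers $\cE$ by at least $\theta\beta/4$, so the first alternative occurs after finitely many steps.
\end{proof}

\subsection{The energy profile}

Let $\ep$ be as in Theorem \ref{T1}, and put
\[
\kappa=\max\Big\{0,\frac{N(\gamma-1)}2-1\Big\}.
\]
Thus $\kappa=0$ exactly when $\gamma\le1+2/N$. In that case set $\zeta\equiv1$. Otherwise fix a smooth function $\zeta(t)\in[0,1]$ which vanishes for $t\le\ep/2$ and equals $1$ for $t\ge\ep$. Let
\[
V(d)=\min_{z\in\cU[d]}\int_0^\infty \exp(-t)E(t)\dt .
\]
By (P2) and (P4), $V$ is lower semicontinuous, and non--increasing in $E_0$. Hence, for points of $D$,
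\begin{equation}\label{S5}
y_j\to y,\quad\limsup E_j\le E\quad\Longrightarrow\quad\liminf V(y_j,E_j)\ge V(y,E).
\end{equation}

\begin{Proposition}\label{SP2}
Let $T(d)=0$ and $M>0$. There are $z\in\cU[d]$ and a smooth function $H$ on $(0,\infty)$ such that
\begin{equation}\label{S6}
H'<0,\qquad E+\kappa\zeta\fd<H<E_0 .
\end{equation}
Put $H(0)=E_0$. If $\kappa=0$, there is in addition a non--increasing function $\vartheta>0$ such that
\begin{equation}\label{S7}
\int_t^\infty \exp(t-s)H(s)\ds\le V(y',H(t))+\ep
\end{equation}
whenever $t\ge0$, $[y',H(t)]\in D$ and $\|y'-y(t)\|_*\le\vartheta(t)$.
\end{Proposition}

\begin{proof}
In both cases $z$ will satisfy $E<E_0$ on $(0,\infty)$, and we take
\[
H=\alpha E_0+(1-\alpha)\overline E,\qquad \overline E(t)=\int_0^1E(t-\sigma(t)s)\,\omega(s)\ds .
\]
Here $\sigma$ is a gauge with $\sigma<t/2$ and $|\sigma'|<1$, and $\alpha$ is smooth with $0<\alpha<1$ and $\alpha'<0$. The function $\overline E$ is smooth and non--increasing, and $E(t)\le\overline E(t)\le E(t-\sigma(t))<E_0$. Hence $H'<0$ and $E<H<E_0$.

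\medskip
\noindent{\bf The case $\kappa>0$.}
Take $z^\circ$ from Lemma \ref{BL} and replace its total energy by $E=\frac12(E^\circ+E_0)$. Then $\cE(y(t))<E(t)<E_0$ for $t>0$. After time $\ep/3$, continue with a solution from Lemma \ref{SL} for which $\kappa\fd<\frac12(E_0-E(\ep/3))$. The choice $\alpha=\frac12+\frac14\exp(-t)$ gives $H\ge\frac12(E+E_0)$, and \eqref{S6} follows.

\medskip
\noindent{\bf The case $\kappa=0$.}
For a dissipative solution write $J(t)=\int_t^\infty\exp(t-s)E(s)\ds$. Let $z^*$ be a minimizer for $V(d)$. By (P4), $J^*(t)=V(y^*(t),E^*(t))$ for all $t$. By (P2) and \eqref{S5}, for small $\theta>0$ the solution $(1-\theta)z^*+\theta z^\circ$ satisfies
\begin{equation}\label{S8}
J(t)<V(y(t),E(t))+\ep/2
\end{equation}
on $[0,1]$. Replace it after time $1$ by a minimizer for $V(y(1),E(1))$. This does not increase $J$ on $[0,1]$. The resulting solution $z$ satisfies \eqref{S8} for all $t\ge0$, and $E<E_0$ for $t>0$.

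Extend $E$ by $E_0$ to negative times. By \eqref{S5}, \eqref{S8} and compactness, for every integer $k\ge0$ there is $\vartheta_k>0$ such that
\[
J(t)<V(y',E_1)+\ep/2
\]
whenever $t\in[k,k+1]$, $[y',E_1]\in D$, $\|y'-y(t)\|_*\le\vartheta_k$ and $E_1\le E(t-\vartheta_k)+\vartheta_k$. We may assume that $\vartheta_k$ decreases and that $(1+E_0)\vartheta_0\le\min\{1,\ep/2\}$. Let $\vartheta=\vartheta_k$ on $[k,k+1)$.

Choose $\sigma(t)\le\vartheta(t)\exp(-t)/(1+E_0)$ and $\alpha(t)=\int_t^\infty\sigma\ds$. Then $H(t)\le E(t-\vartheta(t))+\vartheta(t)$, so we may take $E_1=H(t)$ above. Moreover,
\[
\int_t^\infty \exp(t-s)H\ds\le J(t)+\vartheta_0+\int_\R\big(E(s-\vartheta_0)-E(s)\big)\ds\le J(t)+\ep/2 .
\]
This proves \eqref{S7}.
\end{proof}

\section{Convex integration}
\label{CI}

\begin{Proposition}\label{CIP}
Let $\vr>0$, $\vm_0$, $\tC_0$, $\Pi$ be smooth on $(0,\infty)\times\TN$ and solve \eqref{W2}, with $\tC_0>\vm_0\otimes\vm_0/\vr$. Put $H(t)=\int(\frac12\tr\tC_0+\frac{\Pi}{\gamma-1})\dx$, and let $\delta$ be a gauge. Then there is a continuous field $\vm=\vr\vu$, a Borel function of these data, with the following properties. The system \eqref{W2} holds with $\tC=\vr\vu\otimes\vu$, and
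\begin{equation}\label{CI1}
\partial_t\Big(\frac12\vr|\vu|^2+\frac{\Pi}{\gamma-1}\Big)+\Div\Big[\Big(\frac12\vr|\vu|^2+\frac{\gamma\Pi}{\gamma-1}\Big)\vu\Big]=H'(t).
\end{equation}
For all $t>0$, we have $\int(\frac12\vr|\vu|^2+\frac{\Pi}{\gamma-1})\dx=H(t)$ and $\|\vm(t)-\vm_0(t)\|_*\le\delta(t)$.
\end{Proposition}

The functions $\vr$ and $\Pi$ stay fixed in this section. We consider smooth triples $(\vm,\tC,\vG)$ that solve \eqref{W2} and
\begin{equation}\label{CI2}
\partial_t\Big(\frac12\tr\tC+\frac{\Pi}{\gamma-1}\Big)+\Div\vG=H'(t).
\end{equation}
A first triple $(\vm_0,\tC_0,\vG_0)$ is obtained by solving a Poisson equation for a potential of $\vG_0$. We describe a triple by the variables $(\vu,\tR,\vq)$ given by
\begin{equation}\label{CI3}
\vm=\vr\vu,\qquad \tC=\vr(\vu\otimes\vu+\tR),\qquad \vG=\mathfrak h\vu+\vr\tR\vu+\tfrac12\vr\vq,
\end{equation}
where $\mathfrak h=\frac12\tr\tC+\frac{\gamma}{\gamma-1}\Pi$. One may think of $\tR$ and $\vq$ as the second and third moments of a velocity fluctuation. We want both to vanish.

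The equations are preserved if we add an element of the space $\cV$ of smooth triples $(\vw,\tW,\vY)$, compactly supported in $(0,\infty)\times\TN$, with $\tW$ symmetric and
\[
\Div\vw=0,\qquad\partial_t\vw+\Div\tW=0,\qquad\tfrac12\partial_t\tr\tW+\Div\vY=0 .
\]
The last equation implies $\int\tr\tW\dx=0$, so the total energy remains $H$. Primes will denote the variables after such an addition.

\subsection{Localized waves}

For a unit vector $\vn$ and $v\in\R$ let
\[
\mathcal W_{\vn,v}=\Big\{(\vw,\tW,\vY)\ \Big|\ \tW=\tW^\top,\ \vw\cdot\vn=0,\ \tW\vn=v\vw,\ \vY\cdot\vn=\frac v2\tr\tW\Big\}.
\]

\begin{Lemma}\label{CIL1}
Let $Z(t,x,\theta)\in\mathcal W_{\vn,v}$ be smooth, $1$--periodic with zero mean in $\theta$, and supported in a small ball with respect to $(t,x)$. There are $Z_\mu\in\cV$, supported in the same ball, such that
\[
Z_\mu=Z\big(t,x,\mu(\vn\cdot x-vt)\big)+O(1/\mu)\quad\text{uniformly as }\mu\to\infty .
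\]
In particular, $\sup_t\|Z_\mu(t)\|_*\to0$.
\end{Lemma}

\begin{proof}
Let $\xi\perp\vn$ be a unit vector and put $\mathsf B=\xi\otimes\vn+\vn\otimes\xi$. For a test function $\psi$, differentiation shows that the following triples belong to $\cV$:
\begin{align*}
&\big(\xi\,\partial_\vn^2\psi-\vn\,\partial_\xi\partial_\vn\psi,\ \ 2\vn\otimes\vn\,\partial_t\partial_\xi\psi-\mathsf B\,\partial_t\partial_\vn\psi,\ \ -\xi\,\partial_t^2\psi\big),\\
&\big(0,\ \ \xi\otimes\xi\,\partial_\vn^2\psi-\mathsf B\,\partial_\xi\partial_\vn\psi+\vn\otimes\vn\,\partial_\xi^2\psi,\ \ -\tfrac12\partial_t(\vn\,\partial_\vn\psi+\xi\,\partial_\xi\psi)\big),\\
&\big(0,\ \ 0,\ \ \xi\,\partial_\vn^2\psi-\vn\,\partial_\xi\partial_\vn\psi\big).
\end{align*}
Take $\psi=\mu^{-2}\Psi(t,x,\mu(\vn\cdot x-vt))$, with $\Psi$ periodic in $\theta$. Up to $O(1/\mu)$, the three triples equal $\partial_\theta^2\Psi$ times
\[
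(\xi,\,v\mathsf B,\,-v^2\xi),\qquad(0,\,\xi\otimes\xi,\,\tfrac v2\vn),\qquad(0,\,0,\,\xi).
\]
As $\xi$ varies, these vectors span $\mathcal W_{\vn,v}$: the first kind removes $\vw$, the second then removes $\tW$, and the third removes $\vY$. Expand $Z$ in a basis of such vectors, and integrate the coefficients twice in $\theta$.
\end{proof}

\subsection{One step}

For a unit vector $\xi$, let $(\tR\xi)^\perp$ be the component of $\tR\xi$ orthogonal to $\xi$. In the rest of this section, $c$ denotes constants depending only on $N$.

\begin{Lemma}\label{CIL2}
Let $A\ge0$ and $\beta$ be continuous functions on $(0,\infty)\times\TN$, with $A$ compactly supported, and let $\eta>0$. There is an element of $\cV$, supported in a prescribed neighbourhood of $\operatorname{supp}A$, such that $\sup_t\|\vw\|_*\le\eta$ and, pointwise,
\begin{gather*}
|\vu'-\vu|\le cA(1+|\beta|)+\eta,\qquad |\tR'-\tR+A^2\xi\otimes\xi|\le\eta,\\
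|\vq'-\vq+\beta A^3\xi|\le cA(1+|\beta|)\,|(\tR\xi)^\perp|+\eta .
\end{gather*}
\end{Lemma}

\begin{proof}
Fix a unit vector $\vn\perp\xi$, and write $\langle\cdot\rangle$ for the mean in $\theta$. For a profile $s$ with $\langle s\rangle=0$, consider the substitution
\begin{equation}\label{CI4}
\vu'=\vu+s\xi,\qquad \tR'=\tR-\langle s^2\rangle\xi\otimes\xi,\qquad \vq'=\vq-\langle s^3\rangle\xi-2s(\tR\xi)^\perp .
\end{equation}
It leaves $\vu\cdot\vn$ and $(\tR\xi)^\perp$ unchanged. By \eqref{CI3}, it corresponds to the increments
\begin{gather*}
\vw=\vr s\xi,\qquad \tW=\vr s(\vu\otimes\xi+\xi\otimes\vu)+\vr(s^2-\langle s^2\rangle)\xi\otimes\xi,\\
\vY=k\vu+\big[(\mathfrak h+k+\vr\,\xi\cdot\tR'\xi)s-\langle ks\rangle\big]\xi,\qquad k=\tfrac12\tr\tW .
\end{gather*}
Here we used $\langle ks\rangle=\vr\langle s^2\rangle\vu\cdot\xi+\frac12\vr\langle s^3\rangle$. These increments have zero mean and lie in $\mathcal W_{\vn,\vu\cdot\vn}$. Given a constant $v$, they are moved into $\mathcal W_{\vn,v}$ by adding
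\begin{equation}\label{CI5}
(v-\vu\cdot\vn)\,\big(0,\ \vw\otimes\vn+\vn\otimes\vw,\ k\vn\big).
\end{equation}

Next we choose the profiles. For $b\in\R$, let $\phi_b$ be the periodic step function of mean zero which equals the positive root of $\phi^2=b\phi+1$ on an initial segment of $[0,1)$ and the negative root on the rest. Then
\[
\langle\phi_b^2\rangle=1,\qquad\langle\phi_b^3\rangle=b,\qquad|\phi_b|\le1+|b|,
\]
and $b\mapsto\phi_b$ is continuous in $L^3(0,1)$. Cover $\operatorname{supp}A$ by finitely many balls $B_i$ of radius $\sigma$, at most $c$ of which contain any given point. Take $0\le f_i\in C_c^\infty(B_i)$ with $\sum f_i^2=1$ on $\operatorname{supp}A$. On that set put $b=\beta/\sum f_i^3$, so that $|b|\le c|\beta|$. Let $s_i$ be a fine mollification of $f_iA\phi_b$ in $(t,x,\theta)$. Then $\langle s_i\rangle=0$ and, up to arbitrarily small uniform errors,
\[
\sum\langle s_i^2\rangle=A^2,\qquad\sum\langle s_i^3\rangle=\beta A^3,\qquad\sum\sup_\theta|s_i|\le cA(1+|\beta|).
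\]

Let $v_i$ be the value of the original $\vu\cdot\vn$ at the centre of $B_i$. We treat the balls one after another. For $B_i$, form the increments above from $s_i$ and the current triple, add \eqref{CI5} with $v=v_i$, and apply Lemma \ref{CIL1}. The frequency is chosen so large that the errors of that lemma add up to less than $\sigma$ over all balls.

At each point at most $c$ modifications take place. Hence all intermediate values remain in a bounded set that is independent of $\sigma$, and $|\vu\cdot\vn-v_i|=O(\sigma)$ on $B_i$ throughout. The outcome therefore differs by $O(\sigma)$ from that of the successive substitutions \eqref{CI4}. It remains to take $\sigma$ small.
\end{proof}

\subsection{The iteration}

For $\tR>0$, let $|\tR|$ and $\underline\tR$ be its largest and its smallest eigenvalue.

\begin{Lemma}\label{CIL3}
Assume $\tR>0$ everywhere. Let $I\subset(0,\infty)$ be a compact interval and $\delta$ a gauge. There is an element of $\cV$ such that $\|\vw(t)\|_*<\delta(t)$ and $\tR'>0$ everywhere, and on $I\times\TN$
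\begin{equation}\label{CI6}
|\tR'|<\tfrac12|\tR|,\qquad|\tR'|<2\underline{\tR}',\qquad|\vq'|<|\tR'|^{3/2},\qquad
|\vu'-\vu|<c\,\frac{|\vq|+|\tR|^{3/2}}{\underline\tR}.
\end{equation}
\end{Lemma}

\begin{proof}
Let $\rho=\underline\tR/2$, and let $\chi(t)\in[0,1]$ be a compactly supported cut--off equal to $1$ on $I$. All perturbations are supported in a fixed compact neighbourhood of $\operatorname{supp}\chi$. We write $o(1)$ for errors on this set that can be made uniformly as small as we like.

Freeze $\tR-\rho\tI>0$ on the elements of a fine partition of unity with bounded overlap, and diagonalize the frozen matrices. This gives a finite sum
\[
\chi^2(\tR-\rho\tI)=\sum_jA_j^2\,\xi_j\otimes\xi_j+o(1)
\]
with constant unit vectors $\xi_j$ and continuous $A_j\ge0$, at most $c$ of which are non--zero at any point. Apply Lemma \ref{CIL2} successively with $A_j$, $\xi_j$ and $\beta=0$. We arrive at variables with
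\begin{gather*}
\tR_1=(1-\chi^2)\tR+\chi^2\rho\tI+o(1),\\
|\vu_1-\vu|\le c|\tR|^{1/2},\qquad|\vq_1|\le|\vq|+c|\tR|^{3/2}.
\end{gather*}

Now apply Lemma \ref{CIL2} for $j=1,\dots,N$ with the coordinate vector $\xi=\mathbf e_j$ and with
\[
A=\chi\,(\rho/2)^{1/2},\qquad\beta=(\rho/2)^{-3/2}\,\vq_1\cdot\mathbf e_j .
\]
On $I\times\TN$ the current matrix stays diagonal up to $o(1)$, while $\beta$ is bounded independently of the accuracy. So the terms containing $(\tR\xi)^\perp$ are $o(1)$ there. We obtain
\[
\tR'=(1-\chi^2)\tR+\tfrac12\chi^2\rho\tI+o(1)
\]
everywhere. On $I\times\TN$ we also obtain $\vq'=o(1)$ and $|\vu'-\vu_1|\le c(\rho^{1/2}+|\vq_1|/\rho)$. The assertions follow.
\end{proof}

\begin{proof}[Proof of Proposition \ref{CIP}]
For $n=1,2,\dots$ apply Lemma \ref{CIL3} with $I_n=[2^{-n},2^n]$ and the gauge $2^{-n}\delta$, and call the result $(\vu_n,\tR_n,\vq_n)$. On $I_n\times\TN$, \eqref{CI6} gives
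\[
|\tR_{n+1}|<\tfrac12|\tR_n|,\qquad|\vq_n|<|\tR_n|^{3/2},\qquad|\vu_{n+1}-\vu_n|<4c|\tR_n|^{1/2}.
\]
Hence $\tR_n\to0$, $\vq_n\to0$ and $\vu_n\to\vu$ locally uniformly. We pass to the limit in \eqref{W2}, in \eqref{CI2} and in the total energy.

Fix a countable subset of $\cV$ which, for every $k$, contains a uniformly dense subset of the elements supported in $I_k\times\TN$. Among these elements the conclusions of Lemma \ref{CIL3} are open conditions. At each stage we may therefore take the first suitable member of the countable set. Then every $\vu_n$ is a Borel function of the data, and so is $\vu$.
\end{proof}

\section{Semiflow selection}
\label{F}

\subsection{Trajectories that never meet}

Let $B$ be the Borel set of all $d=[y_0,E_0]\in D$ such that $T(d)=0$ and $y_0$ is not constant. These data have $M>0$.

\begin{Proposition}\label{FP}
There is a Borel map $\Phi:B\times[0,\infty)\to B$, injective on $B\times(0,\infty)$, such that $\Phi(d,\cdot)$ is a dissipative solution with datum $d$. This solution has the properties in Theorem \ref{T1}{\rm(b)}. If $\kappa=0$, each of its shifts satisfies \eqref{W5} with respect to its own datum.
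\end{Proposition}

\begin{proof}
Fix a Borel injection $b:D\to[0,1]$. Given $d\in B$, take $z$, $H$ and, if $\kappa=0$, $\vartheta$ from Proposition \ref{SP2}. By \eqref{S6}, semicontinuity and compactness, there is a gauge $\delta=\delta(t)<t/2$ such that
\begin{equation}\label{F1}
E(t-\delta)+\delta+\frac{\kappa\zeta(t)}{\gamma-1}\Big(\max_{|s-t|\le\delta}\Pi^*(s)+\delta-\int_{\TN}p(\vr')\dx\Big)<H(t)
\end{equation}
for all $t>0$ and all $y'\in X$ with $\|y'-y(t)\|_*\le\delta$. If $\kappa=0$, we also require $2\delta\le\vartheta$.

Apply Proposition \ref{SP1} with $b=b(d)$, and put
\[
\Pi_0=\widetilde\Pi-\zeta\big(\widetilde\Pi-p(\widetilde\vr)\big),\qquad
\tC_0=\widetilde\tC+\zeta\big(\widetilde\Pi-p(\widetilde\vr)\big)\tI+\nu(t)\tI .
\]
This preserves \eqref{W2}, and $\Pi_0\ge p(\widetilde\vr)$, with equality where $\zeta=1$. The terms containing $\zeta$ change the total energy by
\[
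\zeta\Big(\frac N2-\frac1{\gamma-1}\Big)\int_{\TN}\big(\widetilde\Pi-p(\widetilde\vr)\big)\dx
\le\frac{\kappa\zeta}{\gamma-1}\int_{\TN}\big(\widetilde\Pi-p(\widetilde\vr)\big)\dx .
\]
By \eqref{S4} and \eqref{F1}, the total energy is exactly $H$ for a smooth positive function $\nu$.

Let $\vm^\sharp$ be the momentum given by Proposition \ref{CIP} for $\widetilde\vr,\widetilde\vm,\tC_0,\Pi_0$. Put $y^\sharp=[\widetilde\vr,\vm^\sharp]$ and
\[
\Phi(d,0)=d,\qquad\Phi(d,t)=[y^\sharp(t),H(t)]\quad\text{for }t>0 .
\]
Since $\|y^\sharp(t)-y(t)\|_*\le2\delta(t)<t$, the datum $y_0$ is attained. So $\Phi(d,\cdot)$ is a dissipative solution, with the fluxes $\vm^\sharp\otimes\vm^\sharp/\widetilde\vr$ and $\Pi_0$. Where $\zeta=1$, it solves \eqref{I1} and \eqref{CI1} becomes \eqref{W4}. Inequality \eqref{S7} with $y'=y^\sharp(t)$ is \eqref{W5} for the shift by $t$.

For $t>0$, the density of $\Phi(d,t)$ carries the label $(b(d),t)$. Hence it is not constant, and $\Phi$ is injective on $B\times(0,\infty)$. Finally, $\cE(y^\sharp(s))\le H(s)<H(t)$ for $s>t$, so $T(\Phi(d,t))=0$. Thus $\Phi$ takes values in $B$.
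\end{proof}

\subsection{Proof of Theorem \ref{T1}}

By (LS), the set $Z=\Phi(B\times(0,\infty))\subset B$ is Borel, and so is the inverse map from $Z$ to $B\times(0,\infty)$. Put $S_0d=d$. For $T(d)=0$ and $t>0$ define
\[
S_td=\begin{cases}
\Phi(d',s+t)&\text{if }d=\Phi(d',s)\in Z,\ s>0,\\
\Phi(d,t)&\text{if }d\in B\setminus Z,\\
[y_0,\cE(y_0)]&\text{if $y_0$ is constant.}
\end{cases}
\]
For $T=T(d)>0$, let $y$ be the common solution of Lemma \ref{BL} and define
\[
S_td=[y(t),E_0]\quad\text{for }t\le T,\qquad S_td=S_{t-T}[y(T),E_0]\quad\text{for }t>T .
\]
The last formula makes sense because $[y(T),E_0]$ has branching time zero. All these maps are Borel, and each trajectory is a dissipative solution by (P4).

We check the semigroup law. On $B$ it follows from the injectivity of $\Phi$. For constant $y_0$, Jensen's inequality and the conservation of mass and momentum show that no solution has energy below $\cE(y_0)$. Hence $[y_0,\cE(y_0)]$ has infinite branching time and is a fixed point of $S$. This proves the semigroup law for $T(d)=0$. For $T(d)>0$ it then follows from the identity $T(S_td)=T(d)-t$, valid for $t\le T(d)$.

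Assertion (a) is contained in Lemma \ref{BL} and Proposition \ref{LP}. Assertion (b) follows from Proposition \ref{FP}, and is trivial for constant states.

Let $\kappa=0$. The defects vanish for almost all times, so $y$ is a weak solution on $[0,\infty)$. If $T(d)=0$, then \eqref{W5} follows from Proposition \ref{FP}, or from Jensen's inequality when $y_0$ is constant. If $T=T(d)>0$, every competitor has total energy $E_0$ up to time $T$, and passes through $[y(T),E_0]$ if $T<\infty$. So \eqref{W5} reduces to the previous case. \qed

\subsection{Proof of Theorem \ref{T2}}

For $y\in X$ write $d(y)=[y,\cE(y)]$. Given $y_0$, we define times $t_\alpha$, indexed by the countable ordinals, together with a trajectory $y$. Put $t_0=0$, $y(0)=y_0$ and
\[
t_{\alpha+1}=t_\alpha+T\big(d(y(t_\alpha))\big).
\]
Between $t_\alpha$ and $t_{\alpha+1}$, let $y$ be the common solution with datum $d(y(t_\alpha))$. At a limit ordinal put $t_\alpha=\sup_{\beta<\alpha}t_\beta$, and define $y(t_\alpha)$ by continuity. This is possible because all pieces have the same Lipschitz bound. Once a time is infinite, all later times are infinite.

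The times $t_\alpha$ become constant at some countable ordinal. Call their final value $T^*$. If $T^*<\infty$, then $d(y(T^*))\in B$, and we continue $y$ by the semiflow $S$. By Theorem \ref{T1}(b),
\begin{equation}\label{F2}
d(y(T^*+t))=S_t\,d(y(T^*))\in B\quad\text{for all }t\ge0 .
\end{equation}
Set $\Sigma_ty_0=y(t)$. If $t_\alpha\le t<t_{\alpha+1}$, Lemma \ref{BL} shows that the construction started from $y(t)$ reproduces the remaining pieces. For $t\ge T^*$ the same follows from \eqref{F2}. This proves the semigroup law.

The function $y$ is Lipschitz for $\|\cdot\|_*$, and it solves \eqref{I1} on countably many intervals that cover $[0,\infty)$. Hence it is a weak solution. Let $\phi\ge0$ be regular. The functions $\cE(y(\cdot))$ and $\mathcal G_\phi$ are lower semicontinuous. They are constant on each $[t_\alpha,t_{\alpha+1})$, by Lemma \ref{BL} and Proposition \ref{LP}. By transfinite induction, they are non--increasing up to and including $T^*$. On $(T^*,\infty)$ they are continuous and non--increasing, by \eqref{W4}.

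For $t>T^*$ we have $\cE(y(t))\le\cE(y(T^*))$, so the energy is right--continuous at $T^*$. Lower semicontinuity of $\int e\,\phi\dx$ and of $\int e\,(\max\phi-\phi)\dx$ then shows that $\mathcal G_\phi$ is right--continuous at $T^*$ as well. Thus $y$ is an entropy solution.

The energy is right--continuous at all times. Its kinetic and internal parts are lower semicontinuous, so each of them is right--continuous. Weak convergence and convergence of norms give strong right--continuity of $\vr$ in $L^\gamma$, and then of $\sqrt\vr\,\vu$ in $L^2$. H\"older's inequality completes the proof of (a).

Consider a weak solution with non--increasing energy that agrees with $y$ at time $t_\alpha$. Its shift by $t_\alpha$ is a dissipative solution with datum $d(y(t_\alpha))$, so it agrees with $y$ up to $t_{\alpha+1}$. Transfinite induction and \eqref{F2} give (b).

For each countable $\alpha$, the time $t_\alpha$ and the trajectory stopped at $t_\alpha$ are Borel functions of $y_0$. Let $\mu$ be a finite Borel measure on $X$. The numbers $\int\arctan t_\alpha\,\mathrm d\mu$ cannot increase strictly at uncountably many steps. Hence $X_0=\{t_{\alpha+1}=t_\alpha\}$ has full measure for some $\alpha$. On $X_0$ we have $T^*=t_\alpha$, and (c) follows. \qed

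\section{Concluding remarks}
\label{C}

\subsection{The energy flux need not be integrable}

One would like to have \eqref{I2} in distributions on $(0,\infty)\times\TN$ for every datum. This is impossible for any selection.

\begin{Proposition}\label{CP}
Let $\gamma>1$. There is $f\in L^2(\mathbb T)\setminus L^3(\mathbb T)$ such that, for $y_0=[1,f(x_2)\mathbf e_1]$, the only dissipative solution with datum $[y_0,\cE(y_0)]$ is the stationary one. Its flux $\vQ$ is not integrable on $I\times\TN$ for any interval $I$ of positive length.
\end{Proposition}

\begin{proof}
Choose smooth functions $f_j\ge0$ inductively, with partial sums $g_n=f_1+\dots+f_n$ and $g_0=0$, so that
\[
\|f_j\|_{L^3}\ge j,\qquad\|f_j\|_{L^2}\le2^{-j}\exp\Big(-j\max_{n<j}\|g_n'\|_{L^\infty}\Big).
\]
Then $f=\sum f_j\in L^2\setminus L^3$ and $\|f-g_n\|_{L^2}\le2^{-n}\exp(-n\|g_n'\|_{L^\infty})$.

Let $z$ be a dissipative solution with the given datum. Put $\vv=g_n(x_2)\mathbf e_1$ and
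\begin{gather*}
\mathcal F(t)=\frac12\|f\|_{L^2}^2+\int_{\TN}\Big(\frac12\vr|\vv|^2-\vm\cdot\vv\Big)\dx,\\
\tC^\vv=\tC-\vm\otimes\vv-\vv\otimes\vm+\vr\vv\otimes\vv\ge\vr(\vu-\vv)\otimes(\vu-\vv).
\end{gather*}
By \eqref{W1}, for a.a.\ $t$,
\[
\mathcal F\ge\frac12\int_{\TN}\tr\tC^\vv+\int_{\TN}\big(P(\vr)-P(1)\big)\dx .
\]
Both terms are non--negative, since $M=1$. By \eqref{W2}, $\mathcal F'=-\int g_n'\,\tC^\vv_{12}\le\|g_n'\|_{L^\infty}\mathcal F$. Consequently,
\[
\mathcal F(t)\le\tfrac12\exp\big(t\|g_n'\|_{L^\infty}\big)\|f-g_n\|_{L^2}^2\to0\quad\text{as }n\to\infty .
\]
This gives $\vr=1$ and $\vu=f\mathbf e_1$. Finally, $|\vQ|\ge\frac12f^3$.
\end{proof}

For stationary incompressible flows, uniqueness is characterized in \cite[Theorem 1.2]{Arm}.

\subsection{Strong solutions and equilibria}

Suppose that $E_0=\cE(y_0)$ and that a Lipschitz solution with positive density exists on $[0,T_{\max})$. By weak--strong uniqueness \cite[Proposition 2.2]{BFH}, every dissipative solution agrees with it on that interval. So $T(d)\ge T_{\max}$, and both semiflows follow the Lipschitz solution. By construction, a trajectory that reaches a constant state remains there. Thus the two stability properties of the semiflow in \cite{BFH} are preserved.

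\subsection{The semiflow is not unique}

If $d\in B$ has a non--smooth density, then $d\notin Z$, and the trajectory of $d$ determines the number $b(d)$. This number can be chosen freely. Hence there is a continuum of different semiflows with all the properties of Theorem \ref{T1}.

\subsection{Open questions}

For $\gamma>1+2/N$, the selected solution is continuous on $(T,T+\ep]$ and has no convective defect there, but its pressure $\Pi_0$ may exceed $p(\vr)$. Converting this excess into kinetic energy increases the total energy, and we do not know whether the interval can be removed. We also do not know whether $\ep=0$ is possible in \eqref{W5} for a semiflow of weak solutions, or whether Proposition \ref{LP} remains true when $\vQ$ is merely integrable on the support of $\phi$.

\end{document}
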